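\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\phi}{\varphi}
\newcommand{\minus}{\smallsetminus}

\title{From Tarski monsters to generic actions on homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
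Let $G$ be a countable group and $M$ a countable homogeneous structure. An action of $G$ on $M$ is \emph{generic} if its conjugacy class is co-meager in $\Hom(G,\Aut(M))$. We construct an infinite, finitely generated torsion group, with no proper subgroup of finite index, that has a faithful generic action on every homogeneous structure with free amalgamation in a finite relational language. These structures include the random graph, the random hypergraphs, and all Henson graphs and digraphs. In particular, a group with a generic action on the random graph need not be LERF, which answers a question of Glasner, Kitroser and Melleray. The group is a dense subgroup of the infinite symmetric group in which every finitely generated subgroup is either finite or open.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a countable group and $M$ a countable structure. The actions of $G$ on $M$ form a Polish space $\Hom(G,\Aut(M))$, on which $\Aut(M)$ acts by conjugation.

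\begin{definition}
An action $\tau^*\in\Hom(G,\Aut(M))$ is \emph{generic} if its conjugacy class is co-meager.
\end{definition}

When $M$ is a set with no structure, Glasner, Kitroser and Melleray \cite{GKM} showed that a generic action exists exactly when $G$ is \emph{solitary}, meaning that isolated points are dense in the Chabauty space $\Sub(G)$. Finitely generated LERF groups, those whose finitely generated subgroups are intersections of subgroups of finite index, are solitary. So are some groups with no finite quotients, such as Tarski monsters.

The same authors ask which finitely generated groups have generic representations in other Polish groups. Once $M$ carries relations, the standard source of generic actions is approximation by finite actions. For free groups this is provided by the extension theorems for partial automorphisms \cite{HL,HO}, which lead to ample generics \cite{KR,SS}. Rosendal \cite{Ro} obtained generic actions of other groups from the separability of products of finitely generated subgroups. Doucha and Malicki \cite{DoM} showed that products of three subgroups suffice for the random $K_n$-free graphs.

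For the random graph, the following criterion for the existence of a generic action is stated in \cite[Section 5]{GKM}.
\begin{itemize}
\item[(R)] Whenever $H_1,\dots,H_n\le G$ are finitely generated and $K_{ij}\subset G\minus H_iH_j$ are finite ($i\le j$), there are finitely generated subgroups $H_i'\ge H_i$ such that each $H_i'\backslash G/H_j'$ is finite and $H_i'H_j'\cap K_{ij}=\emptyset$.
\end{itemize}
It is asked there whether (R) forces $G$ to be LERF. We show that it does not even force the existence of a nontrivial finite quotient. Moreover, a single group works for all \emph{free homogeneous structures}, by which we mean the Fra\"iss\'e limits of free amalgamation classes in finite relational languages.

\begin{theorem}\label{thm:main} (Main theorem)
There is an infinite, finitely generated torsion group $G$, with no proper subgroup of finite index, that has a faithful generic action on every free homogeneous structure. The group $G$ is solitary and satisfies \textup{(R)}.
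\end{theorem}

The idea is to replace the profinite topology by another group topology, and finite index by finiteness of the set of double cosets.

\begin{definition}\label{def:zo}
A \emph{zero-one topology} on a countably infinite group $G$ is a Hausdorff group topology, with a basis at the identity consisting of open subgroups, such that:
\begin{enumerate}
\item[(Z1)] every open subgroup is finitely generated;
\item[(Z2)] $U\backslash G/V$ is finite for all open subgroups $U,V$;
\item[(Z3)] every finitely generated subgroup is finite or open.
\end{enumerate}
\end{definition}

The name is borrowed from Ershov and Jaikin-Zapirain \cite{EJ}, who constructed infinite, finitely generated, residually finite groups in which every finitely generated subgroup is finite or of finite index. On such a \emph{locally zero-one} group the profinite topology is a zero-one topology. Theorem \ref{thm:main} rests on the next two results.

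\begin{theorem}\label{thm:generic}
Let $G$ be a group with a zero-one topology and $M$ a free homogeneous structure. Then $G$ has a generic action on $M$. This action is faithful and all its point stabilizers are open.
\end{theorem}

\begin{theorem}\label{thm:dense}
Let $\Omega$ be a countably infinite set. There is a dense subgroup $G\le\Sym(\Omega)$ on which the topology of pointwise convergence is a zero-one topology. It can be chosen to be a torsion group with no proper subgroup of finite index.
\end{theorem}

The locally zero-one groups of \cite{EJ} can be chosen to have Kazhdan's property (T). Theorem \ref{thm:generic} therefore also gives the following.

\begin{corollary}
There is an infinite group with property \textup{(T)} that has a faithful generic action with finite orbits on every free homogeneous structure.
\end{corollary}

\begin{remark}
Two further problems of \cite{GKM} are not settled here in their substantial form. The conjecture that LERF groups with property (T) are finite is already refuted by \cite{EJ}; we do not know whether it holds for finitely presented groups. The question whether every finitely generated solitary group is the quotient of a solitary hyperbolic group by a finitely generated normal subgroup has a negative answer as stated. Indeed, such a quotient is finitely presented, while the Grigorchuk group is solitary (see \cite{GKM}) and is not finitely presented. Here too we leave the finitely presented case open.
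\end{remark}

The same issue arises for our construction.

\begin{question}
Is a finitely presented group with a generic action on the random graph necessarily LERF?
\end{question}

Section \ref{sec:dense} sets up the space of actions and proves that every action can be approximated by one with open stabilizers. Theorem \ref{thm:generic} is deduced in Section \ref{sec:generic}. Section \ref{sec:group} contains the construction of the group and the proofs of Theorems \ref{thm:dense} and \ref{thm:main}.

\section{Open and dense properties of actions on structures}\label{sec:dense}

Throughout this section and the next, $G$ is a group with a fixed zero-one topology.

\subsection{The space of actions $\Hom(G,\Aut(M))$}
Fix a finite relational language. Let $\K$ be a class of finite structures that has a nonempty member and is closed under isomorphisms, substructures and free amalgams, including amalgams over the empty structure. Let $M$ be its Fra\"iss\'e limit. A basis for the topology of $\Hom(G,\Aut(M))$ is given by the sets
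\[
\O(\phi,S,A)=\{\psi\mid \psi(s)a=\phi(s)a \text{ for all } s\in S,\ a\in A\},
\]
where $S\subset G$ and $A\subset M$ are finite.

A countable structure is \emph{admissible} if its finite substructures belong to $\K$. A finite structure is \emph{irreducible} if any two of its distinct points occur together in a related tuple.

\begin{lemma}\label{lem:irred}
A countable structure is admissible as soon as its finite irreducible substructures belong to $\K$.
\end{lemma}
\begin{proof}
If distinct points $a,b$ of a finite substructure $A$ occur in no common related tuple of $A$, then $A$ is the free amalgam of $A\minus\{a\}$ and $A\minus\{b\}$ over $A\minus\{a,b\}$. Now use induction on $|A|$.
\end{proof}

By a \emph{$G$-structure} we mean an admissible structure on which $G$ acts by automorphisms. The action is not assumed to be continuous.

\subsection{Tame structures}
A $G$-set, or a $G$-structure, is \emph{tame} if it has finitely many orbits and all its point stabilizers are open. The empty set is tame. Tame structures will play the part usually played by finite ones.

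The orbits of $G$ on $G/U\times G/V$ correspond to the double cosets in $U\backslash G/V$. Hence, by (Z2), finite products of tame $G$-sets are tame. In particular a tame $G$-set carries only finitely many invariant structures. By (Z1) there are countably many open subgroups, so there are only countably many tame $G$-structures up to isomorphism.

\begin{lemma}\label{lem:clopen}
Let $Z$ be a tame $G$-structure, let $z_1,\dots,z_n$ represent its distinct orbits, and let $m_1,\dots,m_n\in M$. The set of $\phi\in\Hom(G,\Aut(M))$ for which
\[
gz_i\longmapsto \phi(g)m_i
\]
is a well-defined embedding $Z\to M$ is clopen.
\end{lemma}
\begin{proof}
The map is well defined if and only if, for each $i$, a finite generating set of the stabilizer of $z_i$ fixes $m_i$. It is then equivariant. So injectivity, and preservation of the relations and their negations, need only be checked on representatives of the orbits in $Z^k$, where $k$ is $2$ or the arity of a relation. There are finitely many such orbits. Altogether, membership in our set depends on finitely many of the values $\phi(g)m_i$.
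\end{proof}

\subsection{Approximation by tame structures}

\begin{lemma}\label{lem:main} (Main lemma)
Let $Y$ be a $G$-structure, and let $B\subset Y$ and $S\subset G$ be finite. There are a tame $G$-structure $Z$ and an embedding $\iota:B\to Z$ such that $\iota(sb)=s\iota(b)$ whenever $s\in S$ and $b,sb\in B$.
\end{lemma}

\begin{proof}
We first form the $G$-set generated freely by the given data, and then enlarge its finite stabilizers to open ones. The enlargement creates new cliques, and the main task is to put admissible structures on them consistently.

\smallskip
\emph{Step 1: the universal $G$-set.}
Let $X$ be the quotient of $G\times B$ by the equivalence relation generated by
\[
(gs,b)\sim(g,sb)\qquad (g\in G,\ s\in S,\ b,sb\in B).
\]
The group acts on the first coordinate, and $\pi[g,b]=gb$ defines an equivariant map $\pi:X\to Y$. We identify $b\in B$ with $[1,b]$, so that $\pi$ is the identity on $B$.

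The set $X$ has finitely many orbits; choose representatives $a_1,\dots,a_n$, with stabilizers $H_1,\dots,H_n$. Each stabilizer is finitely generated, since up to conjugacy it is the image of the fundamental group of a component of the finite labelled graph with vertex set $B$ and edges $b\to sb$. By (Z3) we have $X=X_f\sqcup X_o$, where points of $X_f$ have finite stabilizers and points of $X_o$ have open ones.

Make $X$ into a graph whose edges are the $G$-translates of the pairs of distinct points of $B$. There are finitely many orbits of edges, so every vertex of $X_f$ has finite degree. Choose a finite set $D\subset X$ containing $B$, all the $a_i$, and all neighbors of those $a_i$ that lie in $X_f$. Put $D_f=D\cap X_f$ and $D_o=D\cap X_o$. The set
\[
P=\{1\}\cup\{g\in G\mid gD_f\cap D_f\ne\emptyset\}
\]
is finite. As the topology is Hausdorff, there is an open subgroup $W$ that fixes $D_o$ pointwise and for which the double cosets $WpW$, $p\in P$, are pairwise distinct.

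\smallskip
\emph{Step 2: enlarging the stabilizers.}
For $a_i\in X_f$ set
\[
V_i=\bigcap_{g:\ ga_i\in D} g^{-1}Wg .
\]
The indexing set is finite, contains $1$, and is invariant under right multiplication by $H_i$. Thus $V_i$ is an open subgroup of $W$ normalized by $H_i$. Put $U_i=H_iV_i$ in this case, and $U_i=H_i$ if $a_i\in X_o$. Let
\[
Z=\bigsqcup_i G/U_i,
\]
a tame $G$-set, and let $q:X\to Z$ be the natural map. We write $Z=Z_f\sqcup Z_o$ accordingly, and identify $Z_o$ with $X_o$.

Say that $z\in Z$ is \emph{near} a point $x\in D$ if $z\in Wq(x)$. For $x\in D_o$ this just means $z=x$. We claim the following.
\begin{itemize}
\item[$(*)$] Suppose that $z_j$ is near $x_j$ and $gz_j$ is near $y_j$, for $j=1,\dots,k$, and that some $z_j$ lies in $Z_f$. Then there is $p\in P$ such that $g\in WpW$ and $px_j=y_j$ for every $j$.
\end{itemize}
Consider first an index $j$ with $z_j\in Z_f$. The points $x_j,y_j$ lie in the same orbit, say $x_j=\gamma a_i$ and $y_j=\gamma'a_i$. The elements that take $q(x_j)$ to $q(y_j)$ form the set
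\[
\gamma'U_i\gamma^{-1}=(\gamma'H_i\gamma^{-1})(\gamma V_i\gamma^{-1})\subset\{p\in P\mid px_j=y_j\}\,W.
\]
Some element of $WgW$ belongs to this set. Hence $g\in Wp_jW$ for some $p_j\in P$ with $p_jx_j=y_j$. By the choice of $W$, all these $p_j$ are the same element $p$. If $z_j\in Z_o$, then $gx_j=y_j$ and $W$ fixes both $x_j$ and $y_j$, so again $px_j=y_j$. This proves $(*)$.

Taking $k=1$ and $g=1$ in $(*)$ shows that $q$ is injective on $D$. Make $Z$ into a graph whose edges are the images of the edges of $X$.

\smallskip
\emph{Step 3: charts.}
Let $C\subset Z$ be finite. If $C$ meets $Z_f$, a \emph{chart} on $C$ is a map $\lambda:C\to D$ such that, for some $g\in G$, the point $gz$ is near $\lambda(z)$ for every $z\in C$. If $C\subset Z_o$, a chart on $C$ is a map $C\to X_o$ of the form $z\mapsto gz$. Charts have the following properties.
\begin{enumerate}
\item[(a)] Restrictions of charts are charts. If $\lambda$ is a chart on $C$ and $h\in G$, then $z\mapsto\lambda(h^{-1}z)$ is a chart on $hC$.
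\item[(b)] Two charts on the same set differ by composition with an element of $G$.
\item[(c)] Every finite clique of $Z$ has a chart.
\item[(d)] If $\lambda$ is a chart on a clique, then $\pi\lambda$ is injective.
\end{enumerate}
Property (a) is immediate and (b) follows from $(*)$.

For (c), we may assume that the clique meets $Z_f$ and, after translating it, that it contains $q(a_i)$ with $a_i\in X_f$. The neighbors of $q(a_i)$ are the points $uq(y)$, where $u\in U_i=V_iH_i$ and $y$ is a neighbor of $a_i$. The group $H_i$ permutes the neighbors of $a_i$, these all lie in $D$, and $V_i\le W$. So every point of the clique is near a point of $D$.

For (d), note that $q(b)\mapsto b$ is a chart on $q(B)$. By (a) and (b), any chart takes an edge of $Z$ to a translate of a pair of distinct points of $B$. The map $\pi$ is injective on such a pair.

\smallskip
\emph{Step 4: the relations.}
Declare a tuple of $Z$ to satisfy a relation $R$ if the set of its entries is a clique and, for a chart $\lambda$ on that clique, its image under $\pi\lambda$ satisfies $R$ in $Y$. By (a)--(c) this is well defined and $G$-invariant. By (a) and (d), for every finite clique $C$ with chart $\lambda$, the map $\pi\lambda$ is an embedding of $C$ into $Y$. Every finite irreducible substructure of $Z$ is a clique, so $Z$ is admissible by Lemma \ref{lem:irred}.

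Finally, $q(B)$ is a clique with chart $q(b)\mapsto b$. Hence $\iota=q|_B$ is an embedding. It has the required equivariance by the definition of $X$.
\end{proof}

\section{Groups with a zero-one topology}\label{sec:generic}

We now prove Theorem \ref{thm:generic}. With Lemmas \ref{lem:clopen} and \ref{lem:main} in hand, the argument follows the usual Fra\"iss\'e-theoretic pattern, as in \cite{KR,Ro,DoM}.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Call a $G$-structure $Y$ \emph{rich} if its point stabilizers are open and, for every inclusion $Z\subset Z'$ of tame $G$-structures, every equivariant embedding $Z\to Y$ extends to an equivariant embedding $Z'\to Y$.

The free amalgam of two tame $G$-structures over a common invariant substructure is tame, and it is admissible by Lemma \ref{lem:irred}. There are countably many tame $G$-structures, and countably many equivariant maps between any two of them. The usual chain construction therefore produces a rich $G$-structure $Z^*$. When stabilizers are open, every finite set lies in a tame substructure. So any two rich $G$-structures are equivariantly isomorphic, by back-and-forth.

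\smallskip
\emph{The structure underlying $Z^*$ is $M$.}
Let $B\subset Z^*$ be finite and let $B\cup\{b\}\in\K$ be a one-point extension. We must realize it in $Z^*$. Let $U$ be the pointwise stabilizer of $B$, which is open. Form the $G$-set $Z'=GB\sqcup G/U$, identifying $b$ with the coset $U$. Take as related tuples those of $GB$, together with the translates of the related tuples of $B\cup\{b\}$.

Since $U$ fixes $B\cup\{b\}$ pointwise, the structure induced on this set is the given one. An irreducible substructure containing $gb$ lies in $g(B\cup\{b\})$. Thus $Z'$ is a tame $G$-structure, and by richness it embeds into $Z^*$ over $GB$. This proves $Z^*\cong M$. Let $\tau^*\in\Hom(G,\Aut(M))$ be the resulting action. Its conjugacy class is exactly the set of rich actions.

\smallskip
\emph{The rich actions form a $G_\delta$ set.}
For $m\in M$, the stabilizer of $m$ is open if and only if it contains a finite generating set of some open subgroup. This is an open condition on the action.

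Next fix tame $G$-structures $Z\subset Z'$, orbit representatives for $Z'$, and proposed images in $M$ for those representatives that lie in $Z$. By Lemma \ref{lem:clopen}, the actions for which these data do not define an equivariant embedding of $Z$ form an open set. By the same lemma, so do the actions for which the data extend to an equivariant embedding of $Z'$. Richness requires membership in the union of these two open sets. There are countably many conditions of both kinds.

\smallskip
\emph{The rich actions are dense.}
Given $\O(\phi,S,A)$, apply Lemma \ref{lem:main} to $(M,\phi)$ and $B=A\cup\phi(S)A$. The tame $G$-structure it provides embeds into $(M,\tau^*)$. We obtain an embedding $\iota:B\to M$ with
\[
\iota(\phi(s)a)=\tau^*(s)\iota(a)\qquad(s\in S,\ a\in A).
\]
By homogeneity $\iota$ extends to some $\alpha\in\Aut(M)$, and then $\alpha^{-1}\tau^*\alpha\in\O(\phi,S,A)$.

\smallskip
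Thus $\tau^*$ is generic. For faithfulness, let $U$ be any open subgroup. Make each point of $G/U$ a copy of one fixed one-point member of $\K$, with no further relations. This tame $G$-structure embeds into $Z^*$. So the kernel of $\tau^*$ lies in every open subgroup, and is trivial.
\end{proof}

The algebraic conditions of \cite{GKM} can also be checked directly.

\begin{proposition}\label{prop:R}
A group with a zero-one topology is solitary and satisfies \textup{(R)}.
\end{proposition}
\begin{proof}
Let $H_i$ and $K_{ij}$ be as in (R). Choose an open subgroup $V$ that is contained in each open $H_i$, and that misses the finite set $H_iK_{ij}H_j$ whenever $H_i$ and $H_j$ are both finite. This is possible because the latter set does not contain $1$. Then $H_iVH_j\cap K_{ij}=\emptyset$ in all cases.

Put $H_i'=H_i$ if $H_i$ is open, and $H_i'=H_i\bigcap_{h\in H_i}hVh^{-1}$ if $H_i$ is finite. These subgroups are open and $H_i'H_j'\subset H_iVH_j$. So (R) follows from (Z1) and (Z2).

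The case $n=1$ shows that every finitely generated subgroup is a limit of open subgroups in $\Sub(G)$. Hence the open subgroups are dense in $\Sub(G)$. Each of them is finitely generated and, by (Z2), is contained in only finitely many subgroups. It is therefore isolated.
\end{proof}

\section{A dense zero-one subgroup of the symmetric group}\label{sec:group}

\subsection{The construction}
Let $T$ be a Tarski monster: an infinite simple group all of whose proper nontrivial subgroups have the same prime order. Such groups exist by a theorem of Ol'shanskii \cite{Ol}. Fix a subgroup $C$ of prime order and put $\Omega_0=T/C$. The action of $T$ on $\Omega_0$ is faithful and primitive, and has finite stabilizers.

Write $\Alt(\Omega_0)$ for the group of even finitary permutations of $\Omega_0$. It is locally finite, whereas $T$ is infinite, finitely generated and simple. So the two groups intersect trivially, and they generate
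\[
E=\Alt(\Omega_0)\rtimes T\le\Sym(\Omega_0).
\]
We denote the quotient map $E\to T$ by $h\mapsto\bar h$. The permutations $h$ and $\bar h$ differ at finitely many points. Let $\omega_0\in\Omega_0$ be the trivial coset, and define
\[
G=\{h\in E\mid h\omega_0=\omega_0\},\qquad \Omega=\Omega_0\minus\{\omega_0\}.
\]
For finite $F\subset\Omega_0$ let $G_{(F)}$ be the pointwise stabilizer of $F$ in $G$. Any element of $T$ can be corrected on a finite set by an even finitary permutation, so every $G_{(F)}$ maps onto $T$. In particular there is an exact sequence
\[
1\to\Alt(\Omega)\to G\to T\to1 .
\]
The reason for passing from $E$ to $G$ is that this sequence does not split. That deleting a point can obstruct the lifting of an action of a one-ended group is an idea from the theory of near actions; see \cite{Co}.

We use three classical facts.
\begin{itemize}
\item An infinite, finitely generated torsion group has one end, by Stallings' theorem \cite{St}. Thus removing finitely many vertices from a locally finite Cayley graph of $T$ leaves a cofinite connected component.
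\item If a group acts transitively on an infinite set, then any finite subset can be moved off any other finite subset (Neumann's lemma; see \cite[Section 3.3]{DM}).
\item A primitive permutation group of an infinite set $O$ that contains a nontrivial finitary permutation contains $\Alt(O)$ (the Jordan--Wielandt theorem; see \cite[Section 3.3]{DM}).
\end{itemize}
Below, ``almost every'' means all but finitely many.

\subsection{Moving pairs of points}

\begin{lemma}\label{lem:pairs}
Let $H\le E$ be finitely generated, with $\bar H=T$. There is a finite set $K'\subset\Omega_0$ such that, for all $x,y\in\Omega_0\minus K'$, the $H$-orbit of $(x,y)$ contains $(tx,ty)$ for almost every $t\in T$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a finite symmetric generating set of $H$. Let $K\subset\Omega_0$ be a finite set outside which every $\sigma\in\Sigma$ agrees with $\bar\sigma$. We work in the Cayley graph of $T$ with edges $\{t,\bar\sigma t\}$, on which right translations act by automorphisms. Choose a finite set $D\subset T$ that contains $\{t\mid t\omega_0\in K\}$ and has connected complement.

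We first find a finite set $D'\supseteq D$ such that, for all $a,b\in T$, every finite component of $T\minus(Da\cup Db)$ lies in $D'a$. Choose a finite set $D_1$ containing $D$ and its neighbors, such that any two neighbors of $D$ outside $D$ are joined by a path in $D_1\minus D$.

If $D_1a\cap D_1b=\emptyset$, then any path between points outside $Da\cup Db$ can be rerouted around $Da$ and around $Db$. In this case $T\minus(Da\cup Db)$ is connected. Otherwise $Da\cup Db=(D\cup Dc)a$ for some $c$ in the finite set $D_1^{-1}D_1$. So we may take $D'$ to be the union of $D$ with the finite components of $T\minus(D\cup Dc)$, over all these $c$.

Put $K'=D'\omega_0$. Let $x=a^{-1}\omega_0$ and $y=b^{-1}\omega_0$ lie outside $K'$. Then $1\notin D'a\cup D'b$, so $1$ belongs to the cofinite component of $T\minus(Da\cup Db)$. For $t$ in this component we have $tx,ty\notin K$, and hence
\[
\sigma(tx,ty)=(\bar\sigma tx,\bar\sigma ty)\qquad(\sigma\in\Sigma).
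\]
Following a path from $1$ to $t$ inside the component shows that $(tx,ty)$ lies in the $H$-orbit of $(x,y)$.
\end{proof}

\subsection{Finitely generated subgroups}

\begin{proposition}\label{prop:subgroups}
Every infinite, finitely generated subgroup $H\le G$ contains $G_{(F)}$ for some finite set $F$.
\end{proposition}
\begin{proof}
If $\bar H$ were finite, then $H\cap\Alt(\Omega)$ would have finite index in $H$. It would be finitely generated and locally finite, and $H$ would be finite. Hence $\bar H=T$. Let $\Sigma$, $K$ and $K'$ be as in Lemma \ref{lem:pairs} and its proof. The case $x=y$ of that lemma shows that $H$ has a cofinite orbit $O\subset\Omega_0$. Note that $\omega_0\notin O$.

\smallskip
\emph{Step 1: $H$ is primitive on $O$.}
Let $\sim$ be an invariant equivalence relation on $O$, and suppose that $x\sim y$ with $x\ne y$. By Neumann's lemma we may assume that $x,y\notin K'$. Then $tx\sim ty$ for almost every $t\in T$.

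Write $y=ux$ with $u\in T$, and let $C_x$ be the stabilizer of $x$ in $T$. The finite set $C_x\cup\{u\}$ generates $T$. For each $s$ in this set, $tx\sim tsx$ for almost every $t$. Since the Cayley graph with edges $\{t,ts\}$ has one end, a single equivalence class contains $tx$ for almost every $t$. This class is cofinite, so it meets all its $H$-translates. It is therefore invariant and equal to $O$.

\smallskip
\emph{Step 2: $N=H\cap\Alt(\Omega)$ acts nontrivially on $O$.}
Suppose otherwise. Then $T\cong H/N$ acts transitively on $O$; we write this action as $t*x$. Its point stabilizers are proper subgroups of $T$, hence finite. Fix $x\in O$ and consider
\[
f:T\to\Omega_0,\qquad f(t)=t^{-1}(t*x).
\]
If $t*x\notin K$ and $\sigma\in\Sigma$, then $(\bar\sigma t)*x=\sigma(t*x)=\bar\sigma(t*x)$, and so $f(\bar\sigma t)=f(t)$. This applies to almost every $t$. As $T$ has one end, $f$ takes a constant value $y$ almost everywhere. That is,
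\[
t*x=ty\quad\text{for almost every }t\in T.
\]
Given $c\in T$, choose $t$ so that this equality holds for both $t$ and $tc$. We see that $c*x=x$ if and only if $cy=y$. Consequently $t*x\mapsto ty$ is a well-defined bijection $O\to\Omega_0$.

This bijection is the identity outside a finite set $F_0\subset O$. It must then map $F_0$ onto $F_0\cup(\Omega_0\minus O)$, and counting gives $O=\Omega_0$. This contradicts $\omega_0\notin O$.

\smallskip
\emph{Step 3: conclusion.}
By the Jordan--Wielandt theorem, the group induced by $H$ on $O$ contains $\Alt(O)$. Put $F=\Omega_0\minus O$ and $H_0=H\cap G_{(F)}$. Then $H_0$ has finite index in $H$ and acts faithfully on $O$. Neither $\Alt(O)$ nor $T$ has a proper subgroup of finite index. Hence $H_0$ contains $\Alt(O)$ and maps onto $T$. The kernel of $G_{(F)}\to T$ is exactly $\Alt(O)$, so $H_0=G_{(F)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
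The group $G$ contains $\Alt(\Omega)$, so it is dense in $\Sym(\Omega)$. In particular it has finitely many orbits on each $\Omega^k$. Thus $G_{(F)}\backslash G/G_{(F')}$ is finite for all finite sets $F,F'$, which gives (Z2). Condition (Z3) is Proposition \ref{prop:subgroups}.

For (Z1), let $U$ be an open subgroup. It maps onto $T$, so it contains a finitely generated subgroup $H$ that maps onto $T$. By Proposition \ref{prop:subgroups}, $H$ is open. By (Z2), $U$ is a finite union of double cosets of $H$, and is therefore finitely generated.

Finally, $G$ is an extension of $T$ by $\Alt(\Omega)$. Both are torsion groups with no proper subgroup of finite index, so the same holds for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the group $G$ of Theorem \ref{thm:dense}. It is finitely generated by (Z1). Theorem \ref{thm:generic} gives a faithful generic action on every free homogeneous structure, and Proposition \ref{prop:R} gives the remaining assertions.
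\end{proof}

\end{document}
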